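\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}_2^+(\R)}

\begin{document}
\title{Illumination in typical polygonal billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in an open and dense set of polygons every point illuminates
every other point. In a typical polygon any two interior points are moreover
joined by a billiard trajectory which has nearly prescribed directions at both
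ends and avoids any given finite set of other points.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A candle burns at a point $x$ of a polygonal room whose walls are mirrors.
Its light follows billiard trajectories and is absorbed if it reaches a corner.
We say that $x$ illuminates $y$ if some ray from $x$ arrives at $y$.
Two questions, attributed to Straus in the 1950s and circulated by Klee
\cite{Kl} (see also \cite[A5]{CrFaGu}), ask whether a polygonal room is
entirely illuminated from each of its points, and whether it is entirely
illuminated from at least one of them. If curved walls are allowed both answers
are negative, by a construction going back to L.\ and R.\ Penrose \cite{PePe}.
Tokarsky answered the first question negatively for polygons: he found a
$26$-gon with two points which do not illuminate each other \cite{To}.

The positive results concern rational polygons, whose billiard unfolds to a
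compact translation surface. Hubert, Schmoll and Troubetzkoy studied
illumination on prelattice surfaces \cite{HuScTr}. Using the work of Eskin,
Mirzakhani and Mohammadi \cite{EsMi,EsMiMo}, Leli\`evre, Monteil and Weiss
proved that each point of a rational polygon illuminates all but finitely many
points \cite{LeMoWe}. Wolecki improved this by showing that a rational polygon
contains only finitely many pairs of points which do not illuminate each other
\cite{Wo}. The related question of when all trajectories between two points
can be blocked by a finite set was studied by Apisa for generic translation
surfaces \cite{Ap} and by Apisa and Wright for rational polygons \cite{ApWr}.

For irrational polygons we know of no such results. In particular it seems to
have been unknown whether dark pairs such as Tokarsky's can persist on an open
set of polygons. There is however a general way of studying irrational
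polygons, due to Katok and Zemlyakov \cite{KaZe}: one approximates by rational
polygons and applies Baire's theorem. It yields properties of typical polygons,
meaning those in a dense $G_\delta$ set. In this way the billiard in a typical
polygon was shown to be topologically transitive \cite{KaZe}, ergodic
\cite{KeMaSm}, topologically weakly mixing (for the billiard map, by Bobok and
Troubetzkoy \cite{BoTr}) and weakly mixing (for the flow, by Chaika and Forni
\cite{ChFo}). None of these properties decides whether two given points are
joined by a trajectory.

We apply the approximation method to illumination, and find that both questions
of Straus have a positive answer outside a closed nowhere dense set of polygons.

\begin{theorem}\label{t1}
Let $k\ge 3$.
\begin{enumerate}[(a)]
\item There is an open and dense set $O$ of $k$-gons such that in each
$P\in O$ any two points, boundary points and corners included, are joined by a
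billiard trajectory. The number of reflections needed is bounded on $P\times P$,
locally uniformly in $P\in O$.
\item There is a dense $G_\delta$ set $G$ of $k$-gons such that each $P\in G$
has the following property. For any interior points $x,y$, any non-empty open
arcs of directions $I,J$ and any finite set $B\subset P\setminus\{x,y\}$, there
is a trajectory from $x$ to $y$ which has end directions in $I\times J$ and
avoids $B$.
\end{enumerate}
\end{theorem}

Precise definitions are given in Section \ref{s2}. By Tokarsky's example the
set $O$ cannot in general contain all $k$-gons, and the property in (b) fails
in every rational polygon. We do not settle the second question of Straus for
every polygon.

The scheme of the proof is that of Bobok and Troubetzkoy \cite{BoTr}. We check
a condition involving two open sets at once in a rational polygon, up to a
resolution which improves with the denominator, and we show that the condition
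survives a perturbation. The theorems of \cite{LeMoWe,Wo} are not enough for
this, since a single dark pair in the rational polygon could survive too. We
need rational polygons with no dark pair at all. The dense periodic orbits of
\cite{BoTr} are replaced here by one cylinder of periodic orbits which fills a
whole surface in the orbit closure of the unfolding. The idea of reading
illumination from the orbit closure of a surface with marked points comes from
\cite{LeMoWe,Ap}. To see that the orbit closure is large enough we combine the
method of Mirzakhani and Wright \cite{MiWr} with a character sum estimate.

Section \ref{s2} contains the definitions, the known results which we use and
some consequences of them. In Section \ref{s3} we state a more general form of
Theorem \ref{t1}, which also covers polygons with holes, and prove it.
Section \ref{s4} lists some questions.

\section{Definitions and background material}\label{s2}

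\subsection{Trajectories and illumination}
A \emph{polygon} is a compact connected region of the plane bounded by finitely
many disjoint simple closed polygonal curves, with no interior angle equal to
$\pi$. A \emph{$k$-gon} is a simply connected polygon with $k$ corners.

A \emph{trajectory} in $P$ is a path of positive length made of finitely many
straight segments. The interior of each segment lies in the interior of $P$,
and consecutive segments meet on a side, away from the corners, according to
the law of reflection. The endpoints of a trajectory may be any points of $P$.
It \emph{avoids} a set $B$ if it does not meet $B$ at any time strictly between
its start and its end.

Let $\Theta_x$ be the set of directions at $x\in P$ which point into the
interior of $P$. The \emph{end directions} of a trajectory from $x$ to $y$ are
the pair $(\xi,\eta)\in\Theta_x\times\Theta_y$, where $\xi$ is the initial
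direction of the trajectory and $\eta$ is the initial direction of its reverse.

Call a direction at $x$ \emph{safe} if it has positive scalar product with the
inward normal of every side containing $x$. The safe directions form an open
subset $\Theta_x^*$ of $\Theta_x$. It is the whole circle if $x$ is an interior
point, a half circle if $x$ is in the interior of a side, and an arc of length
$\min(\alpha,2\pi-\alpha)$ if $x$ is a corner of angle $\alpha$.

\subsection{Translation surfaces}
We refer to the survey \cite{MaTa} for background. A \emph{translation surface}
is a compact Riemann surface $X$ with a non-zero holomorphic $1$-form $\omega$.
We fix a finite set $\Sigma\subset X$ which contains the zeros of $\omega$; its
other elements are \emph{marked points}. A \emph{saddle connection} is a
straight segment with endpoints in $\Sigma$ and no point of $\Sigma$ in its
interior. A \emph{prong} is a germ of a straight ray issuing from a point of
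$\Sigma$. At a zero of order $m-1$ there are $m$ prongs in each direction.
Angles between prongs at the same point are measured in the cone at that point.

Surfaces with given orders of zeros and a given number of marked points form a
\emph{stratum}, on which $\GL$ acts. The class of $\omega$ in
$H^1(X,\Sigma;\C)$ gives local \emph{period coordinates}. We write
$g_t=\operatorname{diag}(e^t,e^{-t})$, and $r_\theta$ for the rotation by
$\theta$. We use the following results.

\begin{enumerate}[(i)]
\item Every $\GL$-orbit closure $\M$ is an \emph{affine invariant submanifold}:
in period coordinates it is locally a finite union of complex linear subspaces
defined by real equations. A stratum contains only countably many of them
\cite{EsMi}, \cite[Theorem 2.1, Proposition 2.16]{EsMiMo}.

\item If $X$ has area one and orbit closure $\M$, and $K$ is an interval, then
the averages of the point masses at $g_tr_\theta X$ over $0\le t\le T$ and
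$\theta\in K$ converge, as $T\to\infty$, to a probability measure whose support
is the area one locus of $\M$ \cite[Theorem 2.6]{EsMiMo}.

\item Every connected component of a stratum contains a surface which is the
closure of a single horizontal cylinder \cite{KoZo,Zo}.

\item Let $\HH$ be a non-hyperelliptic component of a stratum without marked
points. An affine invariant submanifold of surfaces with $q$ marked points
which projects onto a dense subset of $\HH$ consists of all surfaces of $\HH$
with $q$ distinct marked points in arbitrary position \cite{Ap} (see also
\cite[Section 2]{MiWr}).
\end{enumerate}

These facts give saddle connections with prescribed ends.

\begin{lemma}\label{l2}
Suppose that $X$, without marked points, has dense orbit in a non-hyperelliptic
component $\HH$ of a stratum. Let $\Sigma\subset X$ be any finite set containing
the zeros, let $\ell,\ell'$ be prongs with opposite directions, and let $\e>0$.
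Then there is a saddle connection which starts within angle $\e$ of $\ell$, and
whose reverse starts within angle $\e$ of $\ell'$.
\end{lemma}

\begin{proof}
We may assume that $X$ has area one and that $\ell$ points vertically upwards.
By (i) and (iv), the orbit closure $\M$ of $(X,\Sigma)$ consists of all
surfaces of $\HH$ with the appropriate number of marked points.

Let $\U\subset\M$ be the set of surfaces with the following property: for each
upward prong and each downward prong there is a saddle connection which starts
at an angle less than $\pi/4$ from the first, and whose reverse starts at an
angle less than $\pi/4$ from the second. There are finitely many vertical
prongs and saddle connections persist under perturbation, so $\U$ is open.

To see that $\U$ is non-empty, take a one-cylinder surface of $\HH$ as in
(iii). Apply a diagonal matrix to make the area equal to one and the height of
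the cylinder larger than its circumference, and put the marked points on the
boundary of the cylinder. Every upward prong now issues from a point of the
bottom circle of the cylinder, and every downward prong from a point of the top
circle. Two such points are joined by a segment across the cylinder which makes
an angle less than $\pi/4$ with the vertical. This segment is a saddle
connection, so the surface belongs to $\U$.

By (ii) there are $\theta$ and $t$ with $|\theta|<\e/2$ and
$\arctan e^{-2t}<\e/2$ such that $g_tr_\theta X\in\U$. The matrix $g_{-t}$
preserves vertical prongs, and it shrinks the sector of half-angle $\pi/4$
around each of them to the sector of half-angle $\arctan e^{-2t}$. So
$r_\theta X$ has the property defining $\U$ with $\e/2$ in place of $\pi/4$.
On this surface $r_\theta\ell$ and $r_\theta\ell'$ lie within angle $\e/2$ of
an upward and of a downward prong respectively. The lemma follows.
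\end{proof}

\subsection{The tangent space of an orbit closure}
In this subsection there are no marked points. Let $\M$ be the orbit closure of
$X$. The self-crossing points of $\M$ form a proper closed invariant subset, so
$X$ is not one of them. Let $E\subset H^1(X;\C)$ be the image in absolute
cohomology of the tangent space of $\M$ at $X$. Field automorphisms of $\C$ act
on $H^1(X;\C)$ through the coefficients, and the images of $E$ are called its
\emph{Galois conjugates}.

\begin{enumerate}[(i)]\addtocounter{enumi}{4}
\item There are finitely many Galois conjugates $E=E_1,\dots,E_d$. Their sum is
direct, they are pairwise orthogonal for the intersection form, and they extend
to flat subbundles over $\M$. At each point of $\M$, each $E_i$ is the sum of
its holomorphic and its antiholomorphic part \cite{Wr,Fi1,Fi2} (see also
\cite[Section 4]{EsFiWr}).

\item If $E=H^1(X;\C)$, then $\M$ is a connected component of a stratum or the
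locus of hyperelliptic surfaces in such a component
\cite[Theorem 1.1]{MiWr}.
\end{enumerate}

The next observation underlies the treatment of triangles in \cite{MiWr}.

\begin{lemma}\label{l3}
If $\varphi\in E_i$ and $\varphi'\in E_j$ are holomorphic $1$-forms and
$i\ne j$, then
$$\int_X\varphi\,\varphi'\,\frac{\overline\omega}{\omega}=0.$$
\end{lemma}

\begin{proof}
By (v), $\varphi$ extends along $g_tX$ to a smooth family $\varphi_t$ of
holomorphic forms with classes in the flat bundle $E_i$. The derivative of
$[\varphi_t]$ at $t=0$ lies in $E_i$, so its intersection with $[\varphi']$ is
zero. The Beltrami differential of the deformation is $\overline\omega/\omega$.
By the Ahlfors--Rauch variational formula, the intersection is therefore a
non-zero constant times the integral in the statement.
\end{proof}

\subsection{Rational polygons}
Let $D$ be the group generated by the linear parts $\rho_j$ of the reflections
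in the sides of $P$. The polygon is \emph{rational} if $D$ is finite. In this
case $D$ is dihedral of order $2N$, where $N=N_P$, and contains the rotation by
$2\pi/N$. For a $k$-gon, $N_P$ is the least common denominator of the angles
divided by $\pi$. We note the following.

\begin{enumerate}[(i)]\addtocounter{enumi}{6}
\item For each direction $\xi$ and each open arc $J$ of length greater than
$2\pi/N_P$ there is a $d\in D$ with $-d\xi\in J$.
\end{enumerate}

The end directions of any trajectory satisfy $\eta\in-D\xi$. This is why the
property in Theorem \ref{t1}(b) fails in rational polygons.

The \emph{unfolding} of a rational polygon is the translation surface $X_P$
made of the copies $dP$, $d\in D$, where the $j$th side of $dP$ is glued by a
translation to the $j$th side of $d\rho_jP$. The maps $d^{-1}:dP\to P$ define a
projection $X_P\to P$. Consider a straight segment which starts into the
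interior of a copy and has no preimage of a corner in its interior. It projects
to a trajectory in $P$.

Call a rational polygon \emph{full} if its unfolding, without marked points,
has dense orbit in a non-hyperelliptic component of a stratum.

\begin{corollary}\label{c4}
Let $P$ be a full polygon, $x,y\in P$, and let $B\subset P$ be finite. Suppose
that $\xi\in\Theta_x$ and $\eta\in\Theta_y$ satisfy $\eta\in-D\xi$. Then there
are trajectories from $x$ to $y$ which avoid $B$ and have end directions
arbitrarily close to $(\xi,\eta)$.
\end{corollary}

\begin{proof}
Let $\Sigma\subset X_P$ consist of all preimages of $x$, of $y$, of the points
of $B$ and of the corners. Choose $d\in D$ with $d\eta=-\xi$. Let $\ell$ be the
prong in the copy $P$ which issues from $x$ in direction $\xi$. Let $\ell'$ be
the prong in the copy $dP$ which issues from $dy$ in direction $d\eta$. Apply
Lemma \ref{l2} with $\e$ so small that the prongs within angle $\e$ of $\ell$
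and $\ell'$ still point into the interior of these two copies. The resulting
saddle connection projects to the required trajectory.
\end{proof}

\subsection{The topology on the space of polygons}
We label the corners and declare that $P_i\to P$ if each corner of $P_i$
converges to the corresponding corner of $P$. The $k$-gons then form an open
subset of $\R^{2k}$, hence a Baire space. The same holds for polygons with a
given number of corners on each of several boundary components. The properties
which we study are invariant under similarities, so one can equally well work
with polygons up to similarity.

A trajectory starting at a non-convex corner need not persist when its starting
point is moved, since the corner may then stand in its way. Safe directions
exclude this.

\begin{lemma}\label{l5}
Let $P_i\to P$, and let $x_i,y_i\in P_i$ converge to $x,y\in P$. Let $\gamma$
be a trajectory from $x$ to $y$ in $P$ whose end directions are safe. Then for
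large $i$ there is a trajectory $\gamma_i$ from $x_i$ to $y_i$ in $P_i$ which
reflects in the same sequence of sides as $\gamma$. The segments of $\gamma_i$
and their directions converge to those of $\gamma$.
\end{lemma}

\begin{proof}
Let $j_1,\dots,j_q$ be the sides in which $\gamma$ reflects. Let $R_j^i$ be the
reflection in the line containing the $j$th side of $P_i$, and put
$y_i'=R^i_{j_1}\cdots R^i_{j_q}y_i$. The segment $[x_i,y_i']$ converges to the
segment obtained by unfolding $\gamma$. We must check that it folds back to a
trajectory of $P_i$.

Remove a short initial piece and a short final piece from $\gamma$. What
remains is compact, contains no corner, and meets $\partial P$ only in $q$
transversal reflections. These conditions persist for large $i$.

In a small disc about an interior point $x$ there is nothing to check.
Otherwise, in a small disc about $x$, the polygon $P_i$ coincides with a
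half-plane, or with the intersection or the union of two half-planes. They are
bounded by the lines of those sides of $P_i$ whose limits contain $x$. The
initial direction of $\gamma$ is safe, so for large $i$ the direction of
$[x_i,y_i']$ has positive scalar product with the inward normal of each of
these half-planes. Hence if $x_i$ lies in one of the closed half-planes, the
rest of the segment lies in its interior. It follows that after leaving $x_i$
the segment stays in the interior of $P_i$ as long as it is in the disc. The
same argument applies to the reversed trajectory near $y$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

The approximation argument gives the following more general statement.

\begin{theorem}\label{t6}
Let $Z$ be a set of polygons with a fixed number of corners on each boundary
component, and suppose that $Z$ is a Baire space. Assume that for each $n$ the
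set
$$\{P\in Z: P \text{ is full and } N_P\ge n\}$$
is dense in $Z$. Then there are an open dense set $O\subset Z$ and a dense
$G_\delta$ set $G\subset Z$ with the properties stated in Theorem \ref{t1}.
\end{theorem}

The next proposition shows that the set of all $k$-gons satisfies the
hypothesis. Mirzakhani and Wright found infinitely many triangles whose
unfoldings have dense orbit \cite[Theorem 1.4]{MiWr}, and our proof builds on
their method. Recent preprints on orbit closures of unfoldings are surveyed in
\cite[Section 1.2]{Ay}. We do not use them here, and we claim no priority for
the proposition.

\begin{proposition}\label{p7}
Let $k\ge3$ and $\delta>0$. The following holds for all sufficiently large
primes $p$. Let $m_1,\dots,m_k$ be distinct integers in $[\delta p,2p)$ with
sum $(k-2)p$. Suppose that none of them equals $p$ and that at least one is
even. Then almost every $k$-gon with angles $\pi m_1/p,\dots,\pi m_k/p$ is
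full.
\end{proposition}

\begin{proof}
Fix an integer $R>\max(1/\delta,k)$ and assume that $p>4R^{2k}$. In particular
$m_j>p/R\ge2$ for all $j$.

Let $P$ have the given angles. By the Schwarz--Christoffel formula, its
unfolding $X$ is the compact Riemann surface of the curve
$$w^p=\prod_{j=1}^k(z-z_j)^{m_j},\qquad\text{with}\qquad
\omega=\frac{c\,w\,dz}{\prod_{j}(z-z_j)},$$
for some distinct real numbers $z_j$ and some $c\ne0$. The map $z:X\to\C\cup
\{\infty\}$ is unramified over $\infty$, and there is a single point $o_j$ over
$z_j$. The form $\omega$ vanishes to order $m_j-1$ at $o_j$ and has no other
zeros. Hence $\dim H^1(X;\C)=(k-2)(p-1)$.

Put $\zeta=e^{2\pi i/p}$ and $T(z,w)=(z,\zeta w)$, so that
$T^*\omega=\zeta\omega$. For $a\in\F_p$ let $H_a$ be the $\zeta^a$-eigenspace
of $T^*$ in $H^1(X;\C)$. We have $H_0=0$, because $X/T$ is a sphere. An
automorphism of $\C$ which sends $\zeta$ to $\zeta^b$ sends $H_a$ to $H_{ab}$.
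So $\dim H_a=k-2$ for all $a\ne0$.

\medskip\noindent\emph{Step 1: for almost every $P$ we have $H_1\subset E$.}
Fix the unit vectors $e_j\in\C$ along the sides. The side lengths
$s=(s_1,\dots,s_k)$ range over an open subset of the space
$$V=\Big\{s\in\R^k:\sum_j s_je_j=0\Big\},$$
which has dimension $k-2$. Let $\Sigma=\{o_1,\dots,o_k\}$. Locally, the class
of $\omega$ in $H^1(X,\Sigma;\C)$ is a linear function $\omega_s$ of $s$, with
values in the $\zeta$-eigenspace of $T^*$. Its period on the $j$th side of the
copy $P$ is $s_je_j$, so the complex linear extension of $s\mapsto\omega_s$ to
$V\otimes\C$ is injective. The kernel of the map $H^1(X,\Sigma;\C)\to
H^1(X;\C)$ is a quotient of $H^0(\Sigma;\C)$. Since $T$ fixes $\Sigma$
pointwise, this kernel meets the $\zeta$-eigenspace trivially. Comparing
dimensions, we see that the absolute classes of the $\omega_s$ span $H_1$ over
$\C$.

By (i), in a period chart all orbit closures are made of countably many linear
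pieces. If such a piece does not contain $\omega_s$ for all $s$ in the chart,
then it contains $\omega_s$ only for a null set of $s$. So for almost every $P$
the tangent space of the orbit closure $\M$ of $X$ contains every $\omega_s$,
and then $H_1\subset E$. We fix such a $P$.

\medskip\noindent\emph{Step 2: the Galois conjugates of $E$ correspond to the
cosets of a subgroup.}
Each $H_a$ with $a\ne0$ is the image of $H_1$ under an automorphism of $\C$, so
it lies in some $E_i$. The $H_a$ span $H^1(X;\C)$, and by (v) the sum of the
$E_i$ is direct. Therefore each $E_i$ is a sum of spaces $H_a$. Let
$$A=\{a\in\F_p^*:H_a\subset E\}.$$
An automorphism of $\C$ with $\zeta\mapsto\zeta^b$ sends $E$ to the conjugate
$\bigoplus_{a\in bA}H_a$. If $b\in A$, this conjugate shares $H_b$ with $E$, so
it equals $E$ and $bA=A$. Thus $A$ is a subgroup of $\F_p^*$, and $H_a$ and
$H_{a'}$ lie in the same $E_i$ if and only if $aA=a'A$.

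\medskip\noindent\emph{Step 3: relations between cosets.}
Call $b\in\F_p$ \emph{small} if for each $j$ there is an integer $n_j\equiv
bm_j \pmod p$ with $|n_j|<p/R$. We claim that if $b$ is small, then
\begin{equation}\label{e1}
1+b\ne0,\qquad 1-b\ne0,\qquad (1+b)A=(1-b)A.
\end{equation}
The sum $\sum_j n_j$ is divisible by $p$ and has absolute value less than
$kp/R<p$, so it is zero. Represent $b$ by an integer and consider the
meromorphic function
$$u=w^b\prod_{j=1}^k(z-z_j)^{(n_j-bm_j)/p}$$
on $X$. It satisfies $T^*u=\zeta^bu$, and it has order $n_j$ at $o_j$. It has
no other zeros or poles: at the points over $\infty$ this follows from
$\sum_j n_j=0$. Since $|n_j|<p/R<m_j$, the two forms
$$\varphi=u\,\omega,\qquad\varphi'=u^{-1}\omega$$
are holomorphic. Their classes are non-zero elements of $H_{1+b}$ and
$H_{1-b}$, so $1\pm b\ne0$. Moreover
$$\int_X\varphi\,\varphi'\,\frac{\overline\omega}{\omega}
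=\int_X\omega\wedge\overline\omega\ne0.$$
By Lemma \ref{l3} the two forms lie in the same $E_i$. Step 2 now gives
\eqref{e1}.

\medskip\noindent\emph{Step 4: $A=\F_p^*$.}
Cut the torus $(\R/\Z)^k$ into $R^k$ half-open cubes of side $1/R$. There is a
set $S\subset\F_p$ with $|S|\ge p/R^k$ such that the points
$(bm_1/p,\dots,bm_k/p)$, $b\in S$, all lie in one cube. The difference of any
two elements of $S$ is small.

Suppose that $A\ne\F_p^*$. Choose a non-trivial character $\chi$ of $\F_p^*$
which is trivial on $A$, set $\chi(0)=0$, and put
$$\psi(b)=\chi(1+b)\,\overline{\chi(1-b)}.$$
By \eqref{e1}, $\psi(b-b')=1$ for all $b,b'\in S$. On the other hand
$$\Big|\sum_{b\in\F_p}\psi(b)e^{2\pi i rb/p}\Big|\le2\sqrt p
\qquad\text{for all } r\in\F_p.$$
For $r\ne0$ this is Weil's bound for mixed character sums
\cite[Chapter II, Theorem 2G]{Sc}, applied to the polynomial
$(1+b)(1-b)^{h-1}$, where $h$ is the order of $\chi$. For $r=0$ the sum is a
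Jacobi sum of modulus one. So convolution with $\psi$ has norm at most
$2\sqrt p$ on $\ell^2(\F_p)$. Testing this on the indicator function of $S$
gives
$$|S|^2=\sum_{b,b'\in S}\psi(b-b')\le2\sqrt p\,|S|.$$
Thus $p/R^k\le2\sqrt p$, contrary to the choice of $p$.

\medskip\noindent\emph{Step 5: $P$ is full.}
We have shown that $E=H^1(X;\C)$. By (vi) it remains to check that $X$ is not
hyperelliptic. A hyperelliptic involution would send $\omega$ to $-\omega$. The
zeros of $\omega$ have distinct orders, so the involution would fix each of
them. At a fixed point of an involution, an anti-invariant form vanishes to
even order. But $m_j-1$ is odd for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
We begin with part (a). Let $P\in Z$ be full, and suppose that
\begin{equation}\label{e2}
2\pi/N_P<\min(\alpha,2\pi-\alpha)\quad\text{for every angle $\alpha$ of $P$.}
\end{equation}
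Such polygons are dense in $Z$, because the right hand side is locally bounded
away from zero. Let $x,y\in P$ and $\xi\in\Theta_x^*$. By \eqref{e2} the set
$\Theta_y^*$ contains an open arc of length greater than $2\pi/N_P$, so by
(vii) it contains a direction $\eta\in-D\xi$. Corollary \ref{c4} then shows
that any two points of $P$ are joined by a trajectory with safe end directions.

We claim that there are a neighborhood $U(P)$ of $P$ and a number $q$ such that
in each $Q\in U(P)$ any two points are joined by a trajectory with at most $q$
reflections. If not, there are polygons $P_i\to P$ and points $x_i,y_i\in P_i$
which are not joined by any trajectory with at most $i$ reflections. Passing to
a subsequence, we may assume that $x_i\to x$ and $y_i\to y$ with $x,y\in P$.
Take a trajectory $\gamma$ from $x$ to $y$ with safe end directions. By Lemma
\ref{l5}, for large $i$ the points $x_i$ and $y_i$ are joined by a trajectory
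with as many reflections as $\gamma$, a contradiction. The union $O$ of the
interiors of the sets $U(P)$ is open and dense, and part (a) follows.

\medskip
We turn to part (b). For an integer $M\ge1$ consider the following condition
on a polygon $Q$.

\begin{quote}
$(*_M)$ Let $x,y\in Q$ be at distance at least $1/M$ from $\partial Q$, let
$I,J$ be open arcs of length $1/M$, and let $B\subset Q\setminus\{x,y\}$ have
at most $M$ points. Then there is a trajectory from $x$ to $y$ which has end
directions in $I\times J$ and avoids $B$.
\end{quote}

Let $P$ be full with $N_P>2\pi M$. We show that $(*_M)$ holds on a neighborhood
of $P$. Suppose instead that it fails in polygons $P_i\to P$, for the data
$x_i,y_i,I_i,J_i,B_i$. After passing to a subsequence, $x_i$ and $y_i$ converge
to interior points $x$ and $y$ of $P$, and the arcs converge to open arcs $I,J$
of length $1/M$. We may also assume that the $B_i$ all have the same
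cardinality and that their points, suitably numbered, converge. Let $B\subset
P$ be the set of these limits. Note that $B$ may contain $x$ or $y$.

Choose $\xi\in I$ and, by (vii), an element $d\in D$ with $-d\xi\in J$. Take
$2M+1$ distinct directions $\xi^l\in I$ so close to $\xi$ that $-d\xi^l\in J$,
and apply Corollary \ref{c4} to each pair $(\xi^l,-d\xi^l)$. We obtain
trajectories $\gamma^1,\dots,\gamma^{2M+1}$ from $x$ to $y$ which avoid $B$.
Their initial directions are distinct elements of $I$, and the initial
directions of their reverses are distinct elements of $J$.

All directions at an interior point are safe. So for large $i$, Lemma \ref{l5}
gives trajectories $\gamma_i^l$ from $x_i$ to $y_i$ in $P_i$ which converge to
$\gamma^l$. Their end directions lie in $I_i\times J_i$, and at each of the two
ends they are still pairwise distinct. The part of $\gamma^l$ from its first to
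its last reflection, if there is any, is compact and disjoint from $B$. Hence
for large $i$ the set $B_i$ can meet $\gamma_i^l$ only in its first or its last
segment. The first segments of the $\gamma_i^l$ are pairwise disjoint apart
from $x_i$, and the last segments are pairwise disjoint apart from $y_i$. Since
$B_i$ contains neither $x_i$ nor $y_i$, each of its points lies on at most two
of the trajectories. There are $2M+1$ trajectories and at most $M$ points, so
one of the trajectories avoids $B_i$. This contradicts the choice of the data.

Let $G_M$ be the interior, in $Z$, of the set of polygons which satisfy
$(*_M)$. It contains every full $P\in Z$ with $N_P>2\pi M$, so it is open and
dense. Therefore
$$G=\bigcap_{M\ge1}G_M$$
is a dense $G_\delta$ set. Given $P\in G$ and $x,y,I,J,B$ as in Theorem
\ref{t1}(b), we obtain the required trajectory from $(*_M)$ with $M$ large.
\end{proof}

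\begin{proof}[Proof of Theorem \ref{t1}]
Let $P_0$ be a $k$-gon with angles $\alpha_j$, and choose
$0<\delta<\min_j\alpha_j/\pi$. For each large prime $p$ there are distinct
integers $m_j=p\alpha_j/\pi+O_k(1)$ with sum $(k-2)p$ and with $m_1$ even.
Indeed, distinctness only excludes $\binom k2$ hyperplanes. When $p$ is large,
these integers lie in $[\delta p,2p)$ and differ from $p$.

Keep the direction of the first side of $P_0$, replace the angles by
$\pi m_j/p$, and adjust the lengths of two adjacent sides so that the polygon
closes up. The resulting $k$-gons converge to $P_0$ as $p\to\infty$. By
Proposition \ref{p7}, an arbitrarily small change of the side lengths makes
them full, and they have $N_P=p$. So Theorem \ref{t6} applies to the set of all
$k$-gons.
\end{proof}

For polygons with at least one hole, Proposition \ref{p7} can be replaced by a
recent theorem of Aygun \cite[Theorem 1.1, Lemma 4.1]{Ay}. It states that if
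the directions of the sides are fixed and $N_P$ is odd, then almost every such
polygon unfolds to a surface with dense orbit in a component of a stratum. Take
the directions in $\frac\pi p\Z$, with $p$ a large prime. Each corner then gives
a zero, so there are at least six zeros and the component is not hyperelliptic.
Thus, by Aygun's theorem and Theorem \ref{t6}, Theorem \ref{t1} also holds for
polygons with holes.

\section{Open problems}\label{s4}

The second question of Straus remains open for the polygons outside $O$. Our
proof shows that a counterexample cannot be stable under perturbation.

The set $O$ has positive Lebesgue measure in every non-empty open set of
$k$-gons, but we do not know whether it has full measure. To reach this by
approximation one would need an effective form of Lemma \ref{l2}, with good
control of the lengths of the saddle connections as the genus grows.

The same questions can be asked for polyhedral rooms in $\R^3$. There the
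rational rooms are no longer dense, and the method of this article does not
apply.

\begin{thebibliography}{CrFaGu}

\bibitem[Ap]{Ap} P.~Apisa, \emph{$\mathrm{GL}_2\R$-invariant measures in marked
strata: generic marked points, Earle--Kra for strata, and illumination},
Geom. Topol. 24 (2020).

\bibitem[ApWr]{ApWr} P.~Apisa and A.~Wright, \emph{Marked points on translation
surfaces}, Geom. Topol. 25 (2021).

\bibitem[Ay]{Ay} J.~Aygun, \emph{Billiards and orbit closures for rational
polygons with holes and barriers}, arXiv:2612.44746.

\bibitem[BoTr]{BoTr} J.~Bobok and S.~Troubetzkoy, \emph{Topologically weakly
mixing polygonal billiards}, arXiv preprint, February 2017.

\bibitem[ChFo]{ChFo} J.~Chaika and G.~Forni, \emph{Weakly mixing polygonal
billiards}, arXiv:2003.00890.

\bibitem[CrFaGu]{CrFaGu} H.~Croft, K.~Falconer and R.~Guy, \emph{Unsolved
Problems in Geometry}, Springer, 1991.

\bibitem[EsFiWr]{EsFiWr} A.~Eskin, S.~Filip and A.~Wright, \emph{The algebraic
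hull of the Kontsevich--Zorich cocycle}, Ann. of Math. 188 (2018).

\bibitem[EsMi]{EsMi} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary
measures for the $\mathrm{SL}(2,\R)$ action on moduli space}, Publ. Math.
IH\'ES 127 (2018).

\bibitem[EsMiMo]{EsMiMo} A.~Eskin, M.~Mirzakhani and A.~Mohammadi,
\emph{Isolation, equidistribution, and orbit closures for the
$\mathrm{SL}(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015).

\bibitem[Fi1]{Fi1} S.~Filip, \emph{Semisimplicity and rigidity of the
Kontsevich--Zorich cocycle}, Invent. Math. 205 (2016).

\bibitem[Fi2]{Fi2} S.~Filip, \emph{Splitting mixed Hodge structures over affine
invariant manifolds}, Ann. of Math. 183 (2016).

\bibitem[HuScTr]{HuScTr} P.~Hubert, M.~Schmoll and S.~Troubetzkoy,
\emph{Modular fibers and illumination problems}, Int. Math. Res. Not. (2008).

\bibitem[KaZe]{KaZe} A.~Katok and A.~Zemlyakov, \emph{Topological transitivity
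of billiards in polygons}, Math. Notes 18 (1975).

\bibitem[KeMaSm]{KeMaSm} S.~Kerckhoff, H.~Masur and J.~Smillie,
\emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math.
124 (1986).

\bibitem[Kl]{Kl} V.~Klee, \emph{Is every polygonal region illuminable from some
point?}, Amer. Math. Monthly 76 (1969).

\bibitem[KoZo]{KoZo} M.~Kontsevich and A.~Zorich, \emph{Connected components of
the moduli spaces of Abelian differentials with prescribed singularities},
Invent. Math. 153 (2003).

\bibitem[LeMoWe]{LeMoWe} S.~Leli\`evre, T.~Monteil and B.~Weiss,
\emph{Everything is illuminated}, Geom. Topol. 20 (2016).

\bibitem[MaTa]{MaTa} H.~Masur and S.~Tabachnikov, \emph{Rational billiards and
flat structures}, Handbook of Dynamical Systems 1A, North-Holland, 2002.

\bibitem[MiWr]{MiWr} M.~Mirzakhani and A.~Wright, \emph{Full-rank affine
invariant submanifolds}, Duke Math. J. 167 (2018).

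\bibitem[PePe]{PePe} L.~Penrose and R.~Penrose, \emph{Puzzles for Christmas},
New Scientist, December 1958.

\bibitem[Sc]{Sc} W.~Schmidt, \emph{Equations over Finite Fields: An Elementary
Approach}, Lecture Notes in Math. 536, Springer, 1976.

\bibitem[To]{To} G.~Tokarsky, \emph{Polygonal rooms not illuminable from every
point}, Amer. Math. Monthly 102 (1995).

\bibitem[Wo]{Wo} A.~Wolecki, \emph{Illumination in rational billiards},
arXiv:1905.09358.

\bibitem[Wr]{Wr} A.~Wright, \emph{The field of definition of affine invariant
submanifolds of the moduli space of abelian differentials}, Geom. Topol. 18
(2014).

\bibitem[Zo]{Zo} A.~Zorich, \emph{Explicit Jenkins--Strebel representatives of
all strata of Abelian and quadratic differentials}, J. Mod. Dyn. 2 (2008).

\end{thebibliography}
\end{document}
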